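\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}

\title[Volume functions with small monodromy]{Smooth bodies whose volume functions are four-valued or have commutative monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Vassiliev showed that the volume of a segment of a tube around an even-dimensional sphere in an odd-dimensional space continues to a four-valued function, whose monodromy group is the Klein group. In every odd dimension we find all bodies with connected smooth semialgebraic boundary that have either of these two properties. The volume function is four-valued exactly for the projective images of Dupin cyclides with even multiplicities. Its monodromy group is commutative exactly for the affine images of certain iterated tubes indexed by rooted trees; in particular, the Klein group characterizes Vassiliev's tubes. All these bodies are algebraically integrable.
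\end{abstract}

\maketitle

\section{Introduction}

For a compact body $W\subset\R^N$, let $V(\xi,t)$ be the volume of its part lying in the half-space $\xi\cdot x\le t$. The body is {\it algebraically integrable} if $\xi$, $t$ and $V(\xi,t)$ satisfy a non-trivial polynomial equation. Ellipsoids in odd dimensions have this property, and Arnold asked which other smooth bodies do (\cite{A}, Problems 1987-14, 1988-13, 1990-27; see also the survey \cite{Sur}). There are none in even dimensions \cite{V14}. Recently Shan \cite{Shan} proved that the only convex ones are ellipsoids, by reducing the question to the theorem of \cite{KMY} on polynomially integrable bodies.

The non-convex case is richer. Let $n\ge3$ be odd, $m\ge2$ be even, and $0<\varepsilon<1$. Vassiliev \cite{V20} studied the tube
\begin{equation}\label{tube}
(|x'|-1)^2+|x''|^2\le\varepsilon^2,\qquad (x',x'')\in\R^n\oplus\R^m .
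\end{equation}
He proved that the volumes of its segments are expressed by a four-valued analytic function with monodromy group $\Z_2\oplus\Z_2$. He conjectured that this function is algebraic, and asked for further examples, suggesting iterated tubes.

We turn each of the two assertions of his theorem, on the group and on the number of values, into a classification valid in all odd dimensions. Nothing is assumed about the singularities of the complexified boundary.

\subsection{Main results}

Throughout, $N=2k+1\ge3$, and the boundary $M$ of $W$ is connected, $C^\infty$-smooth and semialgebraic. (Smooth integrable bodies always have semialgebraic boundaries, see \cite{V14}, \cite{Sur}.) Take a generic $\xi$ and a number $t$ slightly greater than the minimum of $\xi\cdot x$ on $W$. The germ of $V$ at $(\xi,t)$ continues analytically along all paths in a Zariski open set of complex hyperplanes. We call this continuation the {\it volume function} $\Psi$; for (\ref{tube}) it is the function of \cite{V20}. Let $d\le\infty$ be the number of its values, and $G$ its monodromy group.

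A {\it tree} is a finite set $\mathcal E$ of linear subspaces of $\R^N$ such that $\R^N\in\mathcal E$, all members have odd dimensions $\ge3$, and any two are nested or orthogonal. Choose radii $\rho_E$, $E\in\mathcal E$, with
\begin{equation}\label{radii}
\rho_E>\sigma_E:=\sum_{F\in\mathcal E,\ F\supsetneq E}\rho_F .
\end{equation}
Define sets $M_E\subset E$ by induction. Let $Y_E\subset E$ be the orthogonal product of the sets $M_{E'}$ over the maximal members $E'\subsetneq E$, or the origin if there are none. Then $M_E$ consists of the points of $E$ at distance $\rho_E$ from $Y_E$. We call $M_{\R^N}$ a {\it tree tube}. It is a smooth connected hypersurface (see \S\ref{exist}).

\begin{theorem}\label{thmA}
The group $G$ is commutative if and only if $M$ is affinely equivalent to a tree tube. If the tree has $r$ members, then $W$ is algebraically integrable, $G\simeq\Z_2^r$ and $d=2^r$. The possible values of $r$ are $1,\dots,k$.
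\end{theorem}

The case $r=1$ gives ellipsoids, $r=2$ gives (\ref{tube}), and flags of subspaces give the iterated tubes suggested in \cite{V20}. So the conjecture on algebraicity is true, and the theorem of \cite{V20} has an exact converse.

\begin{corollary}
$G$ is the Klein four-group if and only if $W$ is affinely equivalent to one of the bodies $(\ref{tube})$.
\end{corollary}

A {\it Dupin cyclide of type} $(a,b)$, where $a+b=N-1$, is the image of a product of spheres $S^a(\cos\theta)\times S^b(\sin\theta)\subset S^N$, $0<\theta<\pi/2$, under the stereographic projection from any point of $S^N$ outside this product; see \cite{CR}.

\begin{theorem}\label{thmB}
The volume function is four-valued if and only if $M$ is the image, under a real projective transformation, of a Dupin cyclide of type $(a,b)$ with $a$ and $b$ even and positive. All these bodies are algebraically integrable. The only other bodies with $d\le5$ are ellipsoids.
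\end{theorem}

\begin{remark}
These theorems do not answer Arnold's question completely: we do not classify the bodies with $d\ge6$ and non-commutative $G$.
\end{remark}

\subsection{Structure of the volume function}

Since $M$ is smooth, connected and semialgebraic, it is analytic and its Zariski closure $A\subset\CP^N$ is irreducible (\cite{BCR}, 8.1.8 and 8.4.1). The Gauss curvature of $M$ is not identically zero, so the dual variety $A^\vee$ is an irreducible hypersurface. Both classifications rest on the next two statements.

\begin{theorem}\label{thmC}
Suppose that $G$ contains no free group of rank two. Then $W$ is algebraically integrable, and for generic real $\xi$ the following holds.

$1)$ The function $\xi\cdot x$ has exactly $d$ critical points on $M$, with values $h_1(\xi)<\dots<h_d(\xi)$. All their Morse indices are even, so that $d=\chi(M)=2\chi(W)$.

$2)$ The product $P(\xi,t)=\prod_j(t-h_j(\xi))$ is an irreducible polynomial defining $A^\vee$, and $G$ is its Galois group over $\C(\xi)$.

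$3)$ The branches of $\Psi$ are polynomials $\Psi_j$ in $t$ of degree at most $N$, with coefficients in $\C(\xi,h_j)$, and $V=\sum_{h_j<t}\Psi_j$.
\end{theorem}

In particular, a convex integrable body has $d=2$ and is an ellipsoid by Theorem \ref{thmA}; this is Shan's theorem. Consider now $h_1$ as a function on a small real neighbourhood $\mathcal O$ of a generic point.

\begin{theorem}\label{thmD}
Under the same hypothesis, let $g\in\C(\xi,h_1)$ be real on $\mathcal O$, homogeneous of degree one, and integral over $\C[\xi]$. Then both inertia indices of the Hessian of $g$ are even at all points of $\mathcal O$.
\end{theorem}

\subsection{Scheme of the proofs}

In \S\ref{van} we collect some facts on vanishing cycles. Two ideas there are borrowed. The use of Deligne's semisimplicity theorem to show that a vanishing cycle is homologous to zero is due to Shan \cite{Shan}. The obstruction coming from odd Morse indices is due to Vassiliev \cite{APLT}, \cite{VA}. Theorem \ref{thmC} is deduced in \S\ref{vol}, using also the relation between polynomial integrability and finite stationary phase expansions noted in \cite{Agr}.

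The main step is Theorem \ref{thmD}. Fourier inversion shows that the vanishing cycles of the {\it dual} hypersurface are trivial too. This property passes to the complete linear system of its hyperplane sections, and so the parity obstruction applies to all functions $g$, not only to $h_1$.

If $G$ is commutative, then $h_1$ is a sum of square roots of quadratic forms, and Theorem \ref{thmD} arranges these forms in a tree (\S\ref{comm}). If $d=4$, a topological argument shows that the quartic $A^\vee$ is a projection of an intersection of two quadrics, and Theorem \ref{thmD} then identifies their pencil (\S\ref{four}).

\section{Vanishing cycles}\label{van}

Let $Z$ be a smooth irreducible complex projective variety of dimension $2k$, and $L$ a line bundle on it. Let $U\subset H^0(Z,L)$ be a space of sections without base points, such that the corresponding map $p$ to a projective space is birational onto its image. The zero divisor $Z_g$ of a generic $g\in U$ is smooth.

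A {\it node} of $U$ is a pair $(z,g)$ such that $p$ is an immersion at $z$, and $z$ is a Morse critical point of $g\in U$ with value $0$. For any nearby $g'$ with smooth $Z_{g'}$, a node determines, up to sign, a Lefschetz thimble $\Delta$ and a vanishing cycle $\delta=\partial\Delta\subset Z_{g'}$; see \cite{APLT}. We say that $U$ {\it has trivial vanishing cycles} if $\delta=0$ in $H_{2k-1}(Z_{g'};\Q)$ for all nodes.

\begin{lemma}\label{enlarge}
If $\delta=0$ for one node of $U$, then $H^0(Z,L)$, and hence each of its subspaces of the above kind, has trivial vanishing cycles.
\end{lemma}

\begin{proof}
A node of a subspace is a node of $H^0(Z,L)$. The nodes of $H^0(Z,L)$ form a Zariski open subset of a vector bundle over a Zariski open subset of $Z$, so they form a connected set. The condition $\delta=0$ is locally constant on this set.
\end{proof}

In the next two lemmas we assume that $p(Z)$ and its dual are both hypersurfaces.

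\begin{lemma}\label{generic}
For any proper subvariety $D\subset Z$ there is a Whitney stratification of $(Z,D)$ with the following property: the section defining a generic tangent hyperplane of $p(Z)$ vanishes transversally on all strata, except for one node in the open stratum.
\end{lemma}

\begin{proof}
Choose the strata so that $p$ has constant rank on each of them and embeds the open one in the smooth part of $p(Z)$. If $g$ has a critical zero on a smaller stratum $S$, then its hyperplane lies in the variety dual to $\overline{p(S)}$. By biduality this variety does not contain $p(Z)^\vee$. Also by biduality, a generic tangent hyperplane has only one point of tangency, and it is non-degenerate.
\end{proof}

A {\it period} is a germ of a function of the hyperplane, obtained from integrals over $\Delta$ of rational $2k$-forms on $Z$, regular at the node, by differentiation and linear combination with rational functions as coefficients.

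\begin{lemma}[cf. \cite{Shan}]\label{period}
If there is a non-zero period $\Pi$ whose monodromy group contains no free group of rank two, then $U$ has trivial vanishing cycles.
\end{lemma}

\begin{proof}
Let $D$ contain the poles of the forms, and move the node slightly so that Lemma \ref{generic} applies. Let $\pi$ be the fundamental group of the set of hyperplanes transversal to all strata. It acts on $H_{2k}(Z\setminus D,Z_{g'}\setminus D)$, compatibly with the continuation of periods, and on $H=H_{2k-1}(Z_{g'};\Q)$. A small loop $T$ around the dual hypersurface acts on these groups by the Picard--Lefschetz formulas
$$c\mapsto c\pm\langle\partial c,\delta\rangle\Delta,\qquad v\mapsto v\pm\langle v,\delta\rangle\delta ,$$
where the intersection form is skew-symmetric.

Let $u\in\pi$, and put $\Pi'=u\Pi$, $T'=uTu^{-1}$. With $e=\pm\langle u\delta,\delta\rangle\in\Z$ we have
$$T\Pi=\Pi,\quad T\Pi'=\Pi'+e\Pi,\quad T'\Pi=\Pi-e\Pi',\quad T'\Pi'=\Pi'.$$
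If $e\ne0$, then $\Pi$ and $\Pi'$ are linearly independent. By the ping-pong lemma $T^2$ and $T'^2$ then generate a free group on their span, contrary to the hypothesis. So $\delta$ is orthogonal to the span $H'\subset H$ of its orbit.

The monodromy representation of a smooth projective family over a smooth quasi-projective base is semisimple (\cite{D}, 4.2.6). Let $H''$ be an invariant complement of $H'$. For $v\in H''$ we get $\langle v,\delta\rangle\delta\in H'\cap H''=0$. Hence $\delta$ is orthogonal to all of $H$, and $\delta=0$ by Poincar\'e duality. Now apply Lemma \ref{enlarge}.
\end{proof}

\begin{lemma}[cf. \cite{VA}]\label{parity}
Let $Z$, $L$, $U$ be defined over $\R$, and let $M$ be an orientable component of $Z(\R)$ over which the real line bundle $L$ is trivial. If $U$ has trivial vanishing cycles, then every real node $(z,g)$ with $z\in M$ has even Morse index.
\end{lemma}

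\begin{proof}
Suppose that the index is odd. Take a nearby real $g'$ with smooth $Z_{g'}$. The cycle $\Gamma=M\cap Z_{g'}$ is oriented as the boundary of the domain $g'\le0$ in $M$. After changing the sign of $g'$ if necessary, we have
$$g'=u_1^2+\dots+u_a^2-v_1^2-\dots-v_b^2-c,\qquad c>0,$$
in real Morse coordinates, with $a$ and $b$ odd. The sphere $\delta$ consists of the points of $Z_{g'}$ with $u$ real and $v$ imaginary. It meets $\Gamma$ cleanly along the sphere $S^{a-1}=\{v=0\}$, with excess bundle $iTS^{a-1}$. Therefore $\langle\Gamma,\delta\rangle=\pm\chi(S^{a-1})=\pm2$. (For $a=1$ the two points have the same sign, because $u\mapsto-u$ reverses the local orientations of both cycles.) This contradicts $\delta=0$.
\end{proof}

\section{The volume function and the dual hypersurface}\label{vol}

At each point of $M$, the complexification of $M$ is a smooth local branch of $A$. So $M$ lifts to the smooth part of the normalization of $A$, and the Gauss map is regular near this lift. Let $Z$ be any real resolution of the normalization and of the Gauss map that is an isomorphism near the lift. Then $M$ is a component of $Z(\R)$, and there are birational morphisms $Z\to A$ and $Z\to A^\vee$.

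Let $U\subset H^0(Z,L)$ and $U^\vee\subset H^0(Z,L^\vee)$ be the spaces of sections defining these morphisms. Both real line bundles are trivial over $M$: the first because $M\subset\R^N$, the second because $M$ has an outer unit normal $\nu$.

\subsection{Proof of Theorem \ref{thmC}}

For $t$ slightly above the minimum, the set $\Delta=M\cap\{\xi\cdot x\le t\}$ is a thimble, and by Stokes' formula
$$V(\xi,t)=\pm\,\xi_N^{-1}\int_\Delta(\xi\cdot x-t)\,dx_1\wedge\dots\wedge dx_{2k}.$$
So $\Psi$ is a non-zero period, and by Lemma \ref{period} it remains to prove the following.

\begin{proposition}\label{suff}
If $U$ has trivial vanishing cycles, then all conclusions of Theorem \ref{thmC} hold.
\end{proposition}

\begin{proof}
Fix a generic real $\xi$. Let $Z_t\subset Z$ be the divisor of the hyperplane $\xi\cdot x=t$, and $M_t=M\cap Z_t$. Only finitely many $Z_t$ are singular. By Lemma \ref{generic}, if $t$ is a critical value of $\xi\cdot x$ on $M$, then the only singularity of $Z_t$ is one node. All Morse indices are even by Lemma \ref{parity}.

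We claim that $M_t$ is rationally homologous to zero in $Z_t$ whenever $t$ is real and $Z_t$ is smooth. For $t\ll0$ it is empty. If $t_0$ is not a critical value on $M$, then the cycles $M_t$ extend to a continuous family for complex $t$ near $t_0$, so the property survives the passage through $t_0$. If $t_0$ is critical, consider the total space of the family $Z_t$ over the disc $|t-t_0|\le\epsilon$. Up to homotopy it is obtained from either fibre $Z_{t_0\pm\epsilon}$ by attaching a cell along the vanishing cycle. Hence both inclusions induce isomorphisms on $H_{2k-1}(\,\cdot\,;\Q)$. The cycles $M_{t_0\pm\epsilon}$ are homologous in the total space, and the claim follows.

Take volume-preserving linear coordinates $\ell=\xi\cdot x,y_1,\dots,y_{2k}$, and put $\omega=y_1dy_2\wedge\dots\wedge dy_{2k}$. Then $\partial_tV=\int_{M_t}\omega$, and Leray's residue formula gives
$$\partial_t^{N+1}V=\frac{N!}{2\pi i}\int_{\operatorname{tub}M_t}\frac{d\ell\wedge\omega}{(\ell-t)^{N+1}},$$
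where $\operatorname{tub}:H_{2k-1}(Z_t)\to H_{2k}(Z\setminus Z_t)$ is the tube operator. In the coordinates $z_0=1/(\ell-t)$, $z_j=y_j/(\ell-t)$ the integrand equals $-z_1dz_0\wedge dz_2\wedge\dots\wedge dz_{2k}$. So it is holomorphic and closed on all of $Z\setminus Z_t$, and the integral vanishes.

Thus $V$ is a polynomial of degree at most $N$ between consecutive critical values $h_1<h_2<\dots$. Let $\Psi_j$ be the difference of the polynomials to the right and to the left of $h_j$, and put $a_{ji}=\partial_t^i\Psi_j(\xi,h_j)$. The function $\Phi_W(\xi)=\int_We^{-\xi\cdot x}dx$ satisfies
\begin{equation}\label{laplace}
\Phi_W(\lambda\xi)=\int e^{-\lambda t}\,\partial_tV\,dt=\sum_je^{-\lambda h_j(\xi)}\sum_{i\le N}a_{ji}(\xi)\lambda^{-i}.
\end{equation}
On the other hand,
$$\Phi_W(\lambda\xi)=\pm(\lambda\xi_N)^{-1}\int_Me^{-\lambda\xi\cdot x}dx_1\wedge\dots\wedge dx_{2k}.$$
For imaginary $\lambda\to\infty$, the right side of (\ref{laplace}) must be the stationary phase expansion of this expression. Therefore $a_{ji}=0$ for $i\le k$, $a_{j,k+1}\ne0$, and all $a_{ji}$ are algebraic functions of $\xi$. The generic $\xi$ form finitely many domains and $V$ is continuous, so $W$ is algebraically integrable.

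Continue (\ref{laplace}) along a loop of generic complex $\xi$. The left side is entire, and an exponential polynomial in $\lambda$ determines its terms. So the loop permutes the pairs $(h_j,\Psi_j)$, and the coefficients of $\Psi_j$ lie in $\C(\xi,h_j)$. Each $h_j$ is a root of the irreducible equation of $A^\vee$. Hence the $h_j$ are all of its roots, and they are permuted transitively. Comparing exponential types in (\ref{laplace}), we get $|h_j(\xi)|\le\mathrm{const}\cdot|\xi|$ for complex $\xi$, so $P$ is a polynomial.

Finally, $h_j$ is the only root of multiplicity $k+1$ of $\Psi_j$, because $\deg\Psi_j\le2k+1$. So the $\Psi_j$ are distinct. They are the branches of $\Psi=\Psi_1$, and $G$ is the Galois group of $P$.
\end{proof}

From now on, when proving that $M$ has a certain shape, we assume the conclusions of Theorem \ref{thmC}. In particular, all roots of $P$ are real for real $\xi$.

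\begin{lemma}\label{gauss}
Let $h$ be a root of $P$ that is analytic on a connected open cone in $\R^N\setminus0$. Then $\nabla h(\xi)\in M$ and $\nu(\nabla h(\xi))=\pm\xi/|\xi|$, with a constant sign. The point $\nabla h(\xi)$ is a Morse critical point of $\xi\cdot x$, of constant index. For $|\xi|=1$, the Hessian of $h$ on $\xi^\perp$ is inverse to $\pm d\nu$.
\end{lemma}

\begin{proof}
For generic $\xi$, the gradient of a critical value is the corresponding critical point. This gives the first assertion by continuity, and the others follow by differentiating it.
\end{proof}

We call $h$ {\it outer} or {\it inner} according as this sign is $+$ or $-$.

\subsection{Proof of Theorem \ref{thmD}}

Choose coordinates $x=(y,z)\in\R^{2k}\times\R$ in which $(0,1)\in\mathcal O$. Near its lowest point, $M$ is a graph $z=\varphi(y)$ with $\varphi''>0$. For $\xi=(-\eta,1)$ we have $h_1=-\psi(\eta)$, where $\psi$ is the Legendre transform of $\varphi$. The $\eta_i$ are local coordinates on $Z$.

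Let $\kappa$ be a cut-off function equal to $1$ near the minimum point of $\varphi$. By (\ref{laplace}), for imaginary $\lambda\to\infty$ and uniformly for small $\eta$,
\begin{equation}\label{direct}
\int\kappa(y)e^{-\lambda\varphi(y)}e^{\lambda\eta\cdot y}dy\sim e^{\lambda\psi(\eta)}\sum_{i=0}^kb_i(\eta)\lambda^{-k-i},
\end{equation}
where $b_i=a_{1,k+1+i}$ are rational functions on $Z$. Since $b_0=(2\pi)^k\sqrt{\det\psi''}$, we obtain a fact needed in \S\ref{pencil}:
\begin{equation}\label{square}
\det\psi''\ \mbox{ is a square in the function field of } A^\vee .
\end{equation}

The left side of (\ref{direct}) is a Fourier transform. We invert it at points $y$ near the minimum point, where only small $\eta$ contribute modulo $O(|\lambda|^{-\infty})$. Put $\vartheta=\psi(\eta)-\eta\cdot y+\varphi(y)$. As a function of $\eta$, it has a Morse minimum with value $0$. Inversion gives the following identity between stationary phase expansions at this minimum:
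\begin{equation}\label{inverse}
\sum_{i=0}^k\lambda^{-k-i}\int b_i\,e^{\lambda\vartheta}d\eta\sim C\lambda^{-2k},\qquad C=\mathrm{const}\ne0 .
\end{equation}
For small $s>0$, the integral $J_i(y,s)=\int_{\vartheta\le s}b_i\,d\eta$ is a convergent series $\sum_{l\ge k}c_{il}(y)s^l$, and the $i$-th integral in (\ref{inverse}) has the expansion $\sum_l l!\,c_{il}(-\lambda)^{-l}$. Comparing coefficients, we see that (\ref{inverse}) means $\sum_i(-\partial_s)^{k-i}J_i=C$. Substituting $s=\varphi(y)-z$, we get
$$\sum_{i=0}^k\partial_z^{k-i}\int_{\{\psi(\eta)-\eta\cdot y+z\le0\}}b_i\,d\eta=C .$$
The domain of integration is a thimble for the section $\xi\cdot x-t\in U^\vee$ defined by the point $x=(y,z)$. So the non-zero constant $C$ is a period of $U^\vee$. By Lemmas \ref{period} and \ref{enlarge}, the space $H^0(Z,L^\vee)$ has trivial vanishing cycles.

The sections $\xi_1,\dots,\xi_N$ of $L^\vee$ have no common zeros, as $P$ is monic in $t$. Since $Z$ is normal, the functions $g$ of the theorem are exactly the real sections of $L^\vee$. For $\xi^0\in\mathcal O$, the section $g-\nabla g(\xi^0)\cdot\xi$ has a critical zero at the point $\nabla h_1(\xi^0)\in M$. Its Hessian there is the Hessian of $g$ on $\R^N/\R\xi^0$. If this form is non-degenerate, its indices are even by Lemma \ref{parity}. In general we apply this to $g\pm\epsilon h_1$ for small $\epsilon$, using that the Hessian of $h_1$ is definite. \hfill$\Box$

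\section{Commutative monodromy}\label{comm}

We write $\xi_E$ for the orthogonal projection of $\xi$ to a subspace $E$.

\subsection{Tree tubes are integrable}\label{exist}

The reach of a submanifold is the supremum of the distances within which every point has a unique nearest point on it. We show by induction that $M_E$ is a smooth connected hypersurface in $E$, with reach greater than $\sigma_E$.

The reach of a product is the least of the reaches of its factors, so $Y_E$ has reach $R>\rho_E+\sigma_E$. Hence $M_E$ is the normal sphere bundle of $Y_E$ in $E$, and its reach is at least $\min(\rho_E,R-\rho_E)>\sigma_E$. It is connected because
\begin{equation}\label{dim}
\dim Y_E=\sum_{E'}(\dim E'-1)<\dim E-1 ,
\end{equation}
where the sum is over the maximal members $E'\subsetneq E$. The critical points of $\xi\cdot x$ on $M_E$ are $y\pm\rho_E\xi_E/|\xi_E|$, with $y$ critical on $Y_E$. So the critical values on the tree tube are
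\begin{equation}\label{values}
\sum_{E\in\mathcal E}\pm\rho_E|\xi_E| .
\end{equation}

Let $W$ be the body bounded by the tree tube. We claim that $\Phi_W$ is a linear combination of the exponentials of (\ref{values}), whose coefficients are polynomials in $\xi$ and the $|\xi_E|^{\pm1}$. For a ball of radius $\rho$ this follows by integration by parts from
$$\Phi_W(\xi)=\mathrm{const}\int_{-\rho}^\rho(\rho^2-v^2)^ke^{-|\xi|v}dv .$$

For $r>1$ we present $W$ as a body of revolution, as in Pinkall's construction of Dupin hypersurfaces \cite{P}. Take a minimal member $E$, of dimension $2a+1$. Delete it, and replace each $F\supsetneq E$ by $\R\oplus(F\cap E^\perp)$. This gives a tree with $r-1$ members in $\R\oplus E^\perp$. Let $W'$ be its body, with the same radii, shifted by $\rho_E$ along the first axis. By (\ref{radii}) the first coordinate is positive on $W'$. The distance from $(x',x'')\in E\oplus E^\perp$ to an $O(E)$-invariant set equals the distance from $(|x'|,x'')$ to the profile of this set. It follows that
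$$W=\{(x',x''):(|x'|,x'')\in W'\}.$$
The integral of $e^{-\xi'\cdot x'}$ over the sphere $|x'|=s$ equals
$$\mathrm{const}\cdot s\int_{-s}^s(s^2-v^2)^{a-1}e^{-|\xi'|v}dv=\sum_\pm B_\pm(s,|\xi'|^{-1})\,e^{\mp|\xi'|s}$$
with some polynomials $B_\pm$. Therefore
$$\Phi_W(\xi',\xi'')=\sum_\pm B_\pm(-\partial_\tau,|\xi'|^{-1})\,\Phi_{W'}(\tau,\xi'')\Big|_{\tau=\pm|\xi'|},$$
and the claim follows by induction.

Inverting the Laplace transform $\Phi_W(\lambda\xi)$, we see that $V$ is piecewise polynomial in $t$ with coefficients algebraic in $\xi$. So $G$ is finite, and Theorem \ref{thmC} applies. The forms $|\xi_E|^2$ are irreducible and pairwise non-proportional, so their square roots generate an extension with group $\Z_2^r$. By (\ref{values}), $G\simeq\Z_2^r$ and $d=2^r$.

Each step of the induction lowers $N$ by at least two, whence $r\le k$. Flags realize all values $1\le r\le k$.

\subsection{Reduction to quadratic forms}

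Now let $G$ be commutative. Theorem \ref{thmC} applies, and $G$ acts on the roots of $P$ simply transitively. So $\C(\xi,h_1)$ is a Galois extension of $\C(\xi)$ containing all $h_j$. Write
$$h_1=\sum_\chi g_\chi,\qquad g_\chi=\frac1d\sum_{\gamma\in G}\overline{\chi(\gamma)}\,\gamma h_1 ,$$
where $\chi$ runs over the characters of $G$. Theorem \ref{thmD} applies to the real and imaginary parts of each $g_\chi$. The term with the trivial character is a linear form, and we remove it by a translation of $W$.

Let $\chi$ have order $e>1$, and $g_\chi\ne0$. Invariant integral elements are polynomials. Hence $q=g_\chi g_{\bar\chi}$ is a quadratic form, and $g_\chi^e$ is a form of degree $e$ dividing $q^e$. Moreover $q\ge0$ on $\R^N$, because the roots of $P$ are real there.

Suppose that $q$ has rank at most two. Then $g_\chi$ is a homogeneous function of degree one of two real linear forms. The Hessians of its real and imaginary parts have rank at most one, so they vanish by Theorem \ref{thmD}. Thus $g_\chi$ is linear, which is impossible for $e>1$. Therefore $q$ has rank at least three and is irreducible. It follows that $g_\chi$ is a multiple of $\sqrt q$, so $e=2$ and $g_\chi=\pm\sqrt q$.

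Different characters give non-proportional forms $q_1,\dots,q_r$. So the roots of $P$ are the $2^r$ functions
$$h_\epsilon=\sum_{i=1}^r\epsilon_i\sqrt{q_i},\qquad\epsilon\in\{\pm1\}^r .$$
They are analytic on the set $\Omega=\{q_1\cdots q_r\ne0\}\subset\R^N$, which is connected.

Let $Q_i$ be the matrix of $q_i$, and $E_i$ its image. The Hessian of $\sqrt{q_i}$ is $S_i/\sqrt{q_i}$, where
$$S_i(\xi)=Q_i-(Q_i\xi)(Q_i\xi)^{\top}/q_i(\xi).$$
Theorem \ref{thmD} says that for $\xi\in\mathcal O$
\begin{equation}\label{even}
\mbox{all real combinations }\sum c_iS_i(\xi)\mbox{ have even inertia indices.}
\end{equation}
In particular $\dim E_i=\operatorname{rank}S_i+1$ is odd.

\subsection{The forms make a tree}

\begin{lemma}\label{proj}
If $E_j\subset E_i$, then all non-zero eigenvalues of $q_j$ with respect to $q_i$ are equal. Consequently the spaces $E_i$ are distinct.
\end{lemma}

\begin{proof}
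On $\R^N/\ker q_i$ choose coordinates with $q_i=\sum\xi_l^2$ and $q_j=\sum\lambda_l\xi_l^2$. Apply (\ref{even}) to $S_j-cS_i$ for all $c$: the positive eigenvalues of $S_j$ have even multiplicities. We have $S_j=\operatorname{diag}(\lambda_l)-vv^\top$ with $v_l=\lambda_l\xi_l/\sqrt{q_j}$. Suppose that there are two distinct positive $\lambda_l$, and take two consecutive ones. For generic $\xi$, the equation $\sum v_l^2/(\lambda_l-c)=1$ has a root strictly between them. This root is a simple eigenvalue of $S_j$, a contradiction.

If $E_i=E_j$, then $q_i$ and $q_j$ are therefore proportional, so $i=j$.
\end{proof}

\begin{lemma}
One of the spaces $E_i$ is $\R^N$.
\end{lemma}

\begin{proof}
Put $s(\epsilon)=1$ if $h_\epsilon$ is outer on $\Omega$, and $s(\epsilon)=-1$ if it is inner. Since $\nabla h_{-\epsilon}(-\xi)=\nabla h_\epsilon(\xi)$, we have $s(-\epsilon)=-s(\epsilon)$.

Suppose that $E_i\ne\R^N$, and take a generic $\xi^0\in\ker q_i$. Then $q_j(\xi^0)=0$ exactly when $E_j\subset E_i$. Let $\epsilon'$ be obtained from $\epsilon$ by changing the signs with these numbers $j$. For $\eta\in\Omega$,
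$$\lim_{u\to+0}\nabla h_\epsilon(\xi^0+u\eta)=\lim_{u\to-0}\nabla h_{\epsilon'}(\xi^0+u\eta).$$
By continuity of $\nu$ we get $s(\epsilon')=s(\epsilon)$. If all $E_i$ were proper subspaces, these sign changes would generate all sign changes, by induction on $\dim E_i$, because the $E_i$ are distinct. Then $s$ would be constant, which it is not.
\end{proof}

After a linear transformation, the positive definite form among the $q_i$ is $|\xi|^2$. Put $\mathcal E=\{E_1,\dots,E_r\}$. By Lemma \ref{proj} our forms are $\rho_E^2|\xi_E|^2$ with some $\rho_E>0$. The corresponding matrices $S_i$ are $\rho_E^2\pi_E$, where $\pi_E$ is the orthogonal projector to $E\cap\xi^\perp$.

\begin{lemma}
Any two spaces $E,F\in\mathcal E$ are nested or orthogonal.
\end{lemma}

\begin{proof}
By (\ref{even}) applied to $\pi_E+\pi_F-c\,\pi_{\R^N}$, the characteristic polynomial of $\pi_E+\pi_F$ on $\xi^\perp$ is a square for $\xi\in\mathcal O$. This is a closed algebraic condition, so it holds whenever $\xi_E\ne0$ and $\xi_F\ne0$. The eigenvalues in the interval $(1,2)$ are the numbers $1+\cos\alpha$, where $\alpha\in(0,\pi/2)$ runs over the acute principal angles between $E\cap\xi^\perp$ and $F\cap\xi^\perp$. So the number $l(\xi)$ of these angles is even.

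The space $E+F$ is the orthogonal sum of the spaces
$$H_0=E\cap F,\qquad H_1=E\cap F^\perp,\qquad H_2=F\cap E^\perp$$
and of $l$ planes, each meeting $E$ and $F$ in two lines at an acute angle. Note that $E\cap\xi^\perp$ is the orthogonal complement of $\xi_E$ in $E$.

If $l\ge1$, a generic $\xi$ in the first plane gives $l(\xi)=l-1$. If $l\ge2$, add a non-zero vector of the first plane orthogonal to $F$ and a non-zero vector of the second plane orthogonal to $E$; this gives $l(\xi)=l-2$. Hence $l\le1$.

Suppose that $l=1$. If $H_0\ne0$, take $\xi\in H_0$. Otherwise $H_1$ and $H_2$ are non-zero, and we take a generic $\xi\in H_1\oplus H_2$. In both cases $l(\xi)=1$. So $l=0$.

Finally, if $H_0,H_1,H_2$ contain unit vectors $e_0,e_1,e_2$, then $\xi=e_0+e_1+e_2$ gives exactly one acute angle, between $e_0-e_1$ and $e_0-e_2$. So one of the three spaces is zero.
\end{proof}

Thus $\mathcal E$ is a tree, and it remains to check (\ref{radii}). Fix $E\in\mathcal E$, and let $\epsilon$ be $+1$ for $E$ and $-1$ for the other members. By the inequality in (\ref{dim}), there is a non-zero vector in $E\cap\xi^\perp$ orthogonal to all $E'\cap\xi^\perp$ with $E'\subsetneq E$. It is an eigenvector of the Hessian of $h_\epsilon$, with eigenvalue
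$$\mu(\xi)=\frac{\rho_E}{|\xi_E|}-\sum_{F\supsetneq E}\frac{\rho_F}{|\xi_F|}.$$
The curvatures of $M$ are bounded, so by Lemma \ref{gauss} we have $|\mu|\ge c>0$ on the connected set of unit vectors in $\Omega$. Also $\mu>0$ when $|\xi_E|$ is much smaller than the other $|\xi_F|$. Hence $\mu\ge c$ throughout. Letting $\xi$ tend to a unit vector of $E$, we obtain (\ref{radii}).

Both $M$ and the tree tube with these radii are the closure of the set of all points $\nabla h_\epsilon(\xi)$, so they coincide. Theorem \ref{thmA} is proved. \hfill$\Box$

\section{Four-valued volume functions}\label{four}

By Theorem \ref{thmC} a finite $d$ is even, and by Theorem \ref{thmA} the case $d=2$ gives ellipsoids. This proves the last assertion of Theorem \ref{thmB}.

\subsection{Cyclides are integrable}

Let $a,b\ge2$ be even, and consider the irreducible variety of degree four
\begin{equation}\label{cliff}
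u_0^2+\dots+u_a^2=v_0^2+\dots+v_b^2=w^2
\end{equation}
in $\CP^{N+1}$. Its real locus is $S^a\times S^b$. Let $M\subset\R^N$ be a projective image of a cyclide of type $(a,b)$. Then $A$ is the image of (\ref{cliff}) under a linear projection from a real point outside it. This projection is birational, because $M$ does not lie in a quadric.

The boundary of (\ref{tube}) with $n=a+1$, $m=b$ is such a cyclide. Indeed, with $R^2=1-\varepsilon^2$, the inverse stereographic projection $x\mapsto(2Rx,|x|^2-R^2)/(|x|^2+R^2)$ maps it onto $S^a(R)\times S^b(\varepsilon)$.

Choose one resolution $Z$ of (\ref{cliff}) that serves, as in \S\ref{vol}, for both $M$ and this tube. The two spaces $U$ consist of sections of the same line bundle. For the tube, the vanishing cycles are trivial by \S\ref{exist} and Lemma \ref{period}. By Lemma \ref{enlarge} they are trivial for $M$. By Proposition \ref{suff}, $M$ bounds an integrable body with $d=\chi(S^a\times S^b)=4$.

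\subsection{Two critical values must cross}

In the rest of the paper $d=4$. Then $\chi(M)=4$, so $k\ge2$.

The roots of $P$ are locally analytic outside a closed semialgebraic cone $\Sigma=-\Sigma\subset\R^N$ of codimension at least two. Indeed, near a smooth point of the discriminant hypersurface they are Puiseux series in its local equation. They are all real on both sides of this hypersurface, so no fractional powers occur.

For generic $\xi$, the function $\xi\cdot x$ on $M$ has only even indices, so it has one local minimum and one local maximum. By Morse theory on $W$, the number of its critical points at which $\xi$ is an inner normal is $\chi(W)=2$. By Lemma \ref{gauss}, the four roots are therefore single-valued analytic functions on the connected set $\Omega=\R^N\setminus\Sigma$. They are the minimum $h_-$, the maximum $h_+$, one more outer root $\alpha$, and one more inner root $\beta$. We have
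\begin{equation}\label{antip}
h_+(-\xi)=-h_-(\xi),\qquad\alpha(-\xi)=-\beta(\xi).
\end{equation}

\begin{lemma}\label{star}
Suppose that $\nu(x)\cdot x\ge\tau(\nu(x))$ for all $x\in M$, where $\tau$ is a continuous odd function on the unit sphere. Then $W$ is $\Z_2$-acyclic.
\end{lemma}

\begin{proof}
Replacing $W$ by its small metric neighbourhood makes the inequality strict. We may then take $\tau$ smooth. The hyperplane $X_\xi=\{\xi\cdot x=\tau(\xi)\}$ depends only on $[\xi]\in\RP^{2k}$. On $M$ we have $\nu\ne-\xi$ where $\xi\cdot x\ge\tau(\xi)$, and $\nu\ne\xi$ where $\xi\cdot x\le\tau(\xi)$. So $X_\xi$ is transversal to $M$. Moreover, on each of the two parts of $W$ there is a vector field directed towards $X_\xi$ and pointing inwards along $M$. Hence $W\cap X_\xi$ is a deformation retract of $W$.

The hypersurface $I=\{(x,[\xi]):x\in W\cap X_\xi\}$ is a fibre bundle over $\RP^{2k}$, and its inclusion $j$ in $W\times\RP^{2k}$ is therefore a homotopy equivalence. By Poincar\'e duality, the Gysin map
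$$j_!:H^{*}(I,\partial I;\Z_2)\to H^{*+1}(W\times\RP^{2k},M\times\RP^{2k};\Z_2)$$
is an isomorphism. Let $w$ generate $H^1(\RP^{2k};\Z_2)$. The normal bundle of $I$ has total Stiefel--Whitney class $1+w$, so the total Steenrod square satisfies $\Sq j_!u=(1+w)\,j_!\Sq u$.

Suppose that $0\ne v\in H^q(W,M;\Z_2)$ with $q\le2k$, and write $v\times1=j_!u$. Then $j_!\Sq u=\Sq v\times(1+w)^{-1}$. Its component of degree $q+2k$ contains the non-zero K\"unneth term $v\times w^{2k}$. So $\Sq^{2k}u\ne0$, which is impossible since $\deg u=q-1<2k$. Thus $H^q(W,M;\Z_2)=0$ for $q<N$, and $W$ is acyclic by duality.
\end{proof}

\begin{lemma}\label{cross}
The hypersurface $A^\vee$ is singular in codimension one.
\end{lemma}

\begin{proof}
Suppose that $\alpha\ge\beta$ on $\Omega$. The mean of the two middle roots of $P$ is a continuous odd function $\tau$, and the outer roots are not less than $\tau$. Lemma \ref{star} gives $\chi(W)=1$, a contradiction.

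Suppose that $\alpha\le\beta$ on $\Omega$. Inner normal segments of some fixed length $c>0$ lie in $W$, so $\beta\le h_+-c|\xi|$. Then the greatest root of $P$ is simple, and hence analytic, for all real $\xi\ne0$. By Lemma \ref{gauss} its gradient is a diffeomorphism $S^{2k}\to M$, again a contradiction.

So $\alpha-\beta$ changes sign on $\Omega$, and vanishes on a set of codimension one. Two local branches of $A^\vee$ meet over this set.
\end{proof}

\subsection{An intersection of two quadrics}

\begin{proposition}\label{quadrics}
The sections of $L^\vee$ map $Z$ birationally onto a complete intersection $Y\subset\CP^{N+1}$ of two real quadrics, not contained in a hyperplane. No Zariski open subset of $Y$ is isomorphic over $\R$ to an affine space.
\end{proposition}

\begin{proof}
Consider the morphism $[\xi]:Z\to\CP^{2k}$, of degree four. Let $C=Z_1\subset\dots\subset Z_{2k}=Z$ be the preimages of a generic flag of real subspaces. They are smooth and irreducible by Bertini's theorems. The curve $C$ is birational to a plane quartic, which is singular by Lemma \ref{cross}. So its genus $g(C)$ is at most $2$.

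The real line of the flag avoids $\Sigma$. By (\ref{antip}) its preimage consists of two circles, both lying in $M$. They cut $C$ into two conjugate parts, the preimages of the half-planes. Each part is an orientable surface with two boundary circles, so its Euler characteristic $1-g(C)$ is even. (This is Klein's congruence; cf. \cite{KS}.) Hence $g(C)=1$.

A holomorphic $1$-form on $Z$ has zero periods on $M$, since $H_1(M;\Q)=0$. A non-zero holomorphic form on the real elliptic curve $C$ has a non-zero period on each real component. So the form vanishes on all our curves $C$. Their real tangent vectors are dense in $TM$, so the form is zero. Thus $H^1(Z,\mathcal O_Z)=0$.

We now use the ladder argument of \cite{F}. The bundle $L^\vee$ is nef and big on each $Z_i$. By the Kawamata--Viehweg vanishing theorem, $H^1(Z_i,\mathcal O_{Z_i})=0$ for all $i\ge2$. Hence $h^0(Z_i,L^\vee)=h^0(Z_{i-1},L^\vee)+1$. Since $h^0(C,L^\vee)=4$, we get $h^0(Z_i,L^\vee)=i+3$. Further, $h^0(C,2L^\vee)=8$ and
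$$h^0(Z_i,2L^\vee)\le h^0(Z_{i-1},2L^\vee)+i+3,$$
so $h^0(Z_i,2L^\vee)\le\binom{i+4}2-2$. Thus the image $Y$ of $Z$ spans $\CP^{N+1}$ and lies on two independent real quadrics. It is irreducible of degree four and codimension two, so it is their complete intersection.

The projection $Y\to\CP^{2k}$ is finite. Over $\Omega$, the variety $Y$ is the union of four distinct real analytic sheets, which cannot meet at its smooth points. So the smooth real points over $\Omega$ split into two disjoint relatively closed sets of full dimension, one formed by the sheets $h_\pm$ and the other by $\alpha,\beta$. But $\R^{2k}$ remains connected when a semialgebraic set of codimension two is removed. This proves the last assertion.
\end{proof}

\subsection{The pencil of quadrics}\label{pencil}

Consider the pencil of real quadratic forms on $\mathcal V=\R^{2k+3}$ vanishing on $Y$; we use the same letters for their bilinear forms. Let $y\in Y$ be a generic point of the sheet $h_-$ over $\mathcal O$, and $T_y$ the tangent space at $y$ of the cone over $Y$, taken modulo $y$. The linear forms tangent to $Y$ at $y$ are the forms $Q(y,\cdot)$ with $Q$ in the pencil. The Hessian of such a form on $Y$ is $-Q|_{T_y}$.

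By Theorem \ref{thmD}, all forms $Q|_{T_y}$ have even corank. One of them is definite, namely the Hessian of $h_-$. So they can be diagonalized simultaneously over $\R$, and the coranks of the degenerate ones add up to $2k$. Definiteness also shows that the forms of the pencil have no common kernel in $\mathcal V$.

\begin{lemma}\label{regular}
The pencil contains a non-degenerate form.
\end{lemma}

\begin{proof}
Suppose not, and let $K$ be the span of the kernels of the members of maximal rank. The kernels of two different members are orthogonal for the whole pencil. By continuity, the whole pencil vanishes on $K$. We have $\dim K\ge2$, as there is no common kernel. By definiteness, $K$ meets the tangent space at $y$, which has codimension two, only in zero. So $\dim K=2$.

All members define maps $K\to\mathcal V^*$ of rank at most one. These maps have no common kernel, so they have a common image. Hence in suitable real coordinates the equations of $Y$ are
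$$z_0y_i=f_i(z_0,\dots,z_{2k}),\qquad i=1,2.$$
Then $Y\cap\{z_0\ne0\}$ is an affine space, contrary to Proposition \ref{quadrics}.
\end{proof}

\begin{lemma}\label{two}
The pencil contains two independent real forms $Q_1,Q_2$ of ranks $a+2$ and $b+2$, where $a,b\ge2$ are even and $a+b=2k$.
\end{lemma}

\begin{proof}
Let $Q,Q'$ be a basis of the pencil, and $K=\ker Q$. On the $Q$-orthogonal complement of $y$, taken modulo $y$, the radical of $Q$ is $K$, and $T_y$ is the hyperplane $Q'(y,\cdot)=0$ in this space. If $K=0$, then $Q|_{T_y}$ has corank at most one, and so is non-degenerate. By Lemma \ref{regular} only finitely many members have $K\ne0$. For these, the hyperplane does not contain $K$, since $y$ is generic; so the corank is $\dim K-1$.

Thus there are real members whose kernels $K_1,\dots,K_s$ have odd dimensions $\ge3$, with $\sum(\dim K_i-1)=2k$. By Lemma \ref{regular} these kernels are independent, so $s\le3$. If $s=1$, then $Y$ lies on a quadric of rank two, and hence in a hyperplane. It remains to exclude $s=3$.

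In that case $\mathcal V=K_1\oplus K_2\oplus K_3$, and the sum is orthogonal for the whole pencil. So $Y$ is given by $f_1(y_1)=f_2(y_2)=f_3(y_3)$, with non-degenerate forms $f_i$ on $K_i$. The space $T_y$ is the sum of the even-dimensional spaces $y_i^\perp\subset K_i$. Modulo squares in $\C(Y)$, the determinant of any non-degenerate form $\sum c_if_i$ on it, with $c_i\in\C(Y)$, is $f_1(y_1)^3$. Here $y$ is normalized by a linear equation. By (\ref{square}), $f_1(y_1)$ is then a square in $\C(Y)$. This is false, because the corresponding double cover $\{f_1=f_2=f_3=1\}$ is a product of three irreducible affine quadrics.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmB}}

Put $\mathcal V_i=\mathcal V/\ker Q_i$. By Lemma \ref{two}, $\mathcal V$ is a hyperplane $\ell_1(y_1)=\ell_2(y_2)$ in $\mathcal V_1\oplus\mathcal V_2$, with both $\ell_i\ne0$. So $Y$ is the closure of the product of the affine quadrics $Y_i=\{Q_i=0,\ \ell_i=1\}$. Each $Q_i$ is definite on the tangent space of $Y_i$ at $y_i$, so $\pm Q_i$ has Lorentz signature on $\mathcal V_i$. Let $Q_i^*$ be the dual forms.

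The hypersurface $A^\vee$ is the projection of $Y$ from a real point $o=(o_1,o_2)$. By biduality, $A$ is the closure of the set of tangent hyperplanes of $Y$ at generic points that pass through $o$. The tangent hyperplanes at $(y_1,y_2)$ are given by the restrictions to $\mathcal V$ of the linear forms $c_1Q_1(y_1,\cdot)+c_2Q_2(y_2,\cdot)$. Both $o_i$ are non-zero, since otherwise one $c_i$ would vanish identically and the Hessian of $h_-$ would be degenerate. So $A$ is the image of the variety
$$\tilde A=\{Q_1^*(x_1)=Q_2^*(x_2)=0,\quad x_1(o_1)+x_2(o_2)=0\}$$
under the projection from the point $\ell=(\ell_1,-\ell_2)$. This projection is birational, because the maps $\tilde A\dashrightarrow Y_1\times Y_2\dashrightarrow A^\vee\dashrightarrow A$ are.

The variety $\tilde A$ is a complete intersection. It is singular at its points of the form $(x_1,0)$ and $(0,x_2)$, and its other singular points lie on one line. So it is smooth in codimension one, and hence normal. Also $\ell\notin\tilde A$: otherwise both $Y_i$ would be paraboloids, contrary to Proposition \ref{quadrics}. Therefore $\tilde A$ is the normalization of $A$, and $M$ lifts to a compact subset of its smooth part.

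By Theorem \ref{thmC}, every generic real point of $A^\vee$ is a tangent hyperplane of $M$. So the lift of $M$ contains all generic real points of $\tilde A$, and thus the closure of the product of the real affine quadrics
$$\{Q_1^*=0,\ x_1(o_1)=1\}\times\{Q_2^*=0,\ x_2(o_2)=-1\}.$$
If one factor were unbounded, this closure would contain a singular point $(x_1,0)$ or $(0,x_2)$. So both factors are ellipsoids. In suitable real coordinates $\tilde A$ is then the variety (\ref{cliff}), and the projection from $\ell=(u:v:w)$ maps $S^a\times S^b$ diffeomorphically onto $M$.

It remains to locate the centre $\ell$. The preimage of the hyperplane at infinity passes through $\ell$ and misses $S^a\times S^b$. So $\ell$ is not in the convex hull of this product, that is, $\max(|u|,|v|)>|w|$. The projection is an immersion, so there are no unit vectors $u',v'$ with $u\cdot u'=v\cdot v'=w$; that is, $\min(|u|,|v|)<|w|$. Hence for some $\theta\in(0,\pi/2)$ the point $\ell$ lies on the quadric
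$$|u|^2\cos^2\theta+|v|^2\sin^2\theta=w^2 .$$
After rescaling $u$ and $v$, this quadric is the unit sphere $S^N$, and our product is $S^a(\cos\theta)\times S^b(\sin\theta)$. The projection from $\ell$ is a stereographic projection followed by a projective transformation. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Agr} M.~Agranovsky, {\it On polynomially integrable domains in Euclidean spaces}, arXiv:1701.05551.

\bibitem{Sur} M.~Agranovsky, J.~Boman, A.~Koldobsky, V.~Vassiliev, V.~Yaskin, {\it Algebraically integrable bodies and related properties of the Radon transform}, arXiv:2212.07510.

\bibitem{A} V.I.~Arnold, {\it Arnold's Problems}, Springer and Phasis, 2004.

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\it Real Algebraic Geometry}, Springer, 1998.

\bibitem{CR} T.E.~Cecil, P.J.~Ryan, {\it Geometry of Hypersurfaces}, Springer, 2015.

\bibitem{D} P.~Deligne, {\it Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971), 5--57.

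\bibitem{F} T.~Fujita, {\it Classification Theories of Polarized Varieties}, Cambridge University Press, 1990.

\bibitem{KMY} A.~Koldobsky, A.~Merkurjev, V.~Yaskin, {\it On polynomially integrable convex bodies}, Adv. Math. 320 (2017), 876--886.

\bibitem{KS} M.~Kummer, E.~Shamovich, {\it Real fibered morphisms and Ulrich sheaves}, arXiv:1507.06760.

\bibitem{P} U.~Pinkall, {\it Dupin hypersurfaces}, Math. Ann. 270 (1985), 427--440.

\bibitem{Shan} J.~Shan, {\it Algebraically integrable smooth convex bodies}, arXiv:2610.19660.

\bibitem{APLT} V.A.~Vassiliev, {\it Applied Picard--Lefschetz Theory}, Amer. Math. Soc., 2002.

\bibitem{V14} V.A.~Vassiliev, {\it Newton's Lemma XXVIII on integrable ovals in higher dimensions and reflection groups}, Bull. London Math. Soc. 47 (2015), 290--300.

\bibitem{VA} V.A.~Vassiliev, {\it Lacunas and local algebraicity of volume functions}, arXiv:1803.07829.

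\bibitem{V20} V.A.~Vassiliev, {\it Integrable bodies in odd-dimensional spaces}, arXiv:2003.04665.

\end{thebibliography}

\end{document}
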